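# Distribution relations at roots of unity and the double shuffle conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple polylogarithms at roots of unity satisfy the double shuffle, regularization and distribution relations. Eliminating the non-trivial roots of unity from this system leaves relations between multiple zeta values. It is natural to ask whether these can reach the duality relation, or all motivic relations, in case double shuffle alone cannot.

We show that they cannot. If the cyclotomic systems, taken at all levels together, give every motivic relation of weight at most $n+5$, then the system of level one gives every motivic relation of weight at most $n$. Likewise, duality follows from the cyclotomic systems only if it follows from level one. The proof also shows that the Grothendieck–Teichmüller Lie algebra is its own normalizer among special derivations of weight at least three. The double shuffle conjecture itself is not proved here.

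## 1. Introduction

The multiple zeta values
$$\zeta(s_1,\dots,s_r)=\sum_{n_1>\dots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r}$$
are the values at $z_1=\dots=z_r=1$ of the multiple polylogarithms
$$L_{s_1,\dots,s_r}(z_1,\dots,z_r)=\sum_{n_1>\dots>n_r>0}\frac{z_1^{n_1}\cdots z_r^{n_r}}{n_1^{s_1}\cdots n_r^{s_r}} .$$
Letting the $z_i$ run through the group $\mu_N$ of $N$-th roots of unity enlarges both the family of numbers and the supply of identities [Go]. We call $N$ the *level*. Our subject is what the higher levels can contribute to level one.

### 1.1. Standard relations, examples

A product of two such values can be expanded by multiplying series, as in
$$L_s(z)L_t(z')=L_{s,t}(z,z')+L_{t,s}(z',z)+L_{s+t}(zz'),$$
or by shuffling iterated integrals. These two rules and the comparison of their regularizations form the system DMR of [R]. At level one it is the extended double shuffle system of [IKZ].

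For $d\mid N$ and $\sigma_i\in\mu_{N/d}$, one also has the distribution relations
$$\sum_{\tau_i^d=\sigma_i}L_{s_1,\dots,s_r}(\tau_1,\dots,\tau_r)=d^{\,r-(s_1+\dots+s_r)}L_{s_1,\dots,s_r}(\sigma_1,\dots,\sigma_r).$$
Adding them, and the relations of weight one, gives the system DMRD of *standard relations* [R, Z].

Distribution is vacuous at level one. At level two, the computations of [BBV] need it in addition to double shuffle. Since its right-hand side can be a multiple zeta value, it may impose new conditions on level one.

**Definition.** A polynomial relation between multiple zeta values is *cyclotomic* if it follows from the standard relations of some level. The level may depend on the relation.

### 1.2. Motivic aspects

The motivic multiple zeta values satisfy DMR. The conjecture of Ihara, Kaneko and Zagier [IKZ] has the following motivic form.

> **(DS)** Every relation between motivic multiple zeta values follows from DMR at level one.

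The motivic Lie algebra is free [Br]. The recent proof of the Deligne–Drinfeld conjecture [O, W] identifies it with the Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}_1$. Thus (DS) now asks whether double shuffle implies the pentagon equation; the converse is Furusho's theorem [F2].

The computations of [NW] confirm (DS) through weight 29. In general it is not even known whether double shuffle implies duality, the relation coming from $t\mapsto1-t$. See [KM] for a recent criterion.

Passing to a cover has been effective for the pentagon. Hirose and Sato determine the motivic Galois group at level two [HS], and the argument of [O, W] takes the square of a generator as a new variable. One might therefore hope that the cyclotomic relations suffice, whether or not (DS) is true.

### 1.3. Main result

**Theorem 1.**

1. If every motivic relation of weight at most $n+5$ between multiple zeta values is cyclotomic, then (DS) holds in weights at most $n$. In particular, all motivic relations are cyclotomic if and only if (DS) holds.
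2. The duality relations are cyclotomic if and only if they follow from DMR at level one.

This is a limitation: if (DS) fails in some weight, then all levels together fail at most five weights later. It is also a tool: in proving (DS) or duality, one may use double shuffle and distribution at every level. We do not decide either question.

### 1.4. Proof

There are two steps, both on tangent Lie algebras.

In Section 3 we lift solutions from level one to level $N$. The obvious lift of a solution $\varphi$ violates distribution by a scalar factor. After bracketing with a motivic element, this factor can be cancelled by pulling back from the intermediate levels. Hence the whole ideal generated by the motivic elements survives the cyclotomic relations.

In Section 4 we show that bracketing does not destroy a failure of the pentagon. An exact formula describes the effect of the bracket on the pentagon defect. Comparing the motivic elements of weights 3 and 5 then reduces the matter to a degree count in one variable.

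Section 5 combines the two steps and draws some consequences.

### 1.5. Terminology and notation

Lie algebras have complex coefficients. The *weight* of a word is its length, and its *depth* is the number of letters other than $x_0$. The coefficient of a word $w$ in $\psi$ is $(\psi|w)$. We write $|a|$ for the class of $a$ modulo commutators and call it a *cyclic polynomial*.

At level one we put $x=x_0$ and $y=-x_1$, so that the generating series of multiple zeta values is Drinfeld's associator $\Phi_{\rm KZ}(x,y)$.

## 2. Formal study of the relations

### 2.1. Tangent spaces

We follow [R]. For a finite abelian group $\Gamma$, consider letters $x_0$ and $x_\sigma$, $\sigma\in\Gamma$, and put $y_{s,\sigma}=x_0^{s-1}x_\sigma$. Let $\pi_Y$ kill the words ending in $x_0$, and set
$$q(y_{s_1,\sigma_1}y_{s_2,\sigma_2}\cdots y_{s_r,\sigma_r})=y_{s_1,\sigma_1}\,y_{s_2,\sigma_2\sigma_1^{-1}}\cdots y_{s_r,\sigma_r\sigma_{r-1}^{-1}} .$$
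The algebra generated by the $y_{s,\sigma}$ has the coproduct
$$\Delta_*y_{s,\sigma}=y_{s,\sigma}\otimes1+1\otimes y_{s,\sigma}+\sum_{\substack{k+l=s,\ k,l>0\\ \kappa\lambda=\sigma}}y_{k,\kappa}\otimes y_{l,\lambda}.$$

For $n\ge3$, the weight $n$ part of $\mathfrak{dmr}_0(\Gamma)$ consists of the Lie polynomials $\psi$ for which
$$\psi_*=q\pi_Y(\psi)+\frac{(-1)^{n-1}}{n}(\psi|y_{n,1})\,y_{1,1}^n$$
is primitive for $\Delta_*$. We only use weights $n\ge3$. For the trivial group there are no others, and we write $\mathfrak{dmr}_0$.

Let $t_\sigma$ be the substitution $x_0\mapsto x_0$, $x_\nu\mapsto x_{\sigma\nu}$. Let $d_\psi$ be the derivation $x_0\mapsto0$, $x_\sigma\mapsto[x_\sigma,t_\sigma\psi]$. The Ihara bracket is
$$\langle\psi,\varphi\rangle=s_\psi(\varphi)-s_\varphi(\psi),\qquad s_\psi(v)=\psi v+d_\psi(v).$$
It is homogeneous for weight and for depth.

A homomorphism $f:\Gamma\to\Gamma'$ defines two substitutions:
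$$f^*:\ x_0\mapsto x_0,\quad x_\sigma\mapsto\sum_{f(\tau)=\sigma}x_\tau\ ;\qquad f_*:\ x_0\mapsto\#(\ker f)\,x_0,\quad x_\tau\mapsto x_{f(\tau)}.$$
Both respect the Ihara bracket, since $t_\tau f^*=f^*t_{f(\tau)}$ and $f_*t_\tau=t_{f(\tau)}f_*$.

For $d\mid M$, let $p_d:\mu_M\to\mu_{M/d}$ be the $d$-th power map and $i_d:\mu_{M/d}\to\mu_M$ the inclusion. Put
$$P_d=(p_d)_*,\qquad R_d=i_d^*,\qquad I_d=p_d^* .$$
In weights at least 3, the subspace $\mathfrak{dmrd}_0(\mu_N)$ of $\mathfrak{dmr}_0(\mu_N)$ is defined by
$$P_d\psi=R_d\psi\qquad(d\mid N).$$
For such a $\psi$, the series $1+\varepsilon\psi$, with $\varepsilon^2=0$, solves the standard relations. Its level one part is $1+\varepsilon R_N\psi$. Consequently:

> (∗) *The linear part of a relation that follows from the standard relations of level $N$ vanishes on $R_N\,\mathfrak{dmrd}_0(\mu_N)$.*

### 2.2. Known results

Call a Lie polynomial $\psi(x,y)$ of weight at least 3 *special* if $\psi=b-a$ for Lie polynomials $a,b$ of the same weight with
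$$[x,a]+[y,b]=0.$$
The pair $(a,b)$ is then unique. We use the following results.

**(A)** (Racinet [R].) The spaces $\mathfrak{dmr}_0(\Gamma)$ and $\mathfrak{dmrd}_0(\mu_N)$ are closed under the Ihara bracket. At level one, the operators $\exp(s_\psi)$, with $\psi$ in the completion of $\mathfrak{dmr}_0$, act transitively on the solutions of DMR with a given coefficient of $x_0x_1$. The algebra defined by DMR is a polynomial algebra, on one generator of weight 2 and on the graded dual of $\mathfrak{dmr}_0$.

**(B)** ([Dr, Prop. 6.3], [R, §5].) For each odd $k\ge3$ there is an element
$$\sigma_k=\operatorname{ad}_x^{k-1}y+(\text{terms of depth}\ge2)$$
of $\mathfrak{grt}_1$ which belongs to $R_N\,\mathfrak{dmrd}_0(\mu_N)$ for every $N$.

At level $N$ one compares the generating series with its image under $x_0\mapsto-x_0$, $x_\sigma\mapsto-x_{\sigma^{-1}}$. The logarithm of the group element relating them restricts at level one to Drinfeld's series. Its weight $k$ component is a non-zero multiple of $\sigma_k$.

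**(C)** (Enriquez–Furusho [EF], Schneps [S].) Every element of $\mathfrak{dmr}_0$ is special.

**(D)** (Furusho [F1].) A Lie polynomial of weight at least 3 belongs to $\mathfrak{grt}_1$ as soon as it satisfies the linearized pentagon equation. Elements of $\mathfrak{grt}_1$ are special and satisfy $\psi(x,y)=-\psi(y,x)$ [Dr].

**(E)** (Brown [Br].) The algebra of motivic multiple zeta values has Hilbert series
$$\frac1{1-t^2-t^3}=\frac1{1-t^2}\prod_w(1-t^w)^{-d_w},$$
where $d_w$ is the dimension in weight $w$ of the free Lie algebra on generators of weights $3,5,7,\dots$. Its generating series satisfies DMR and the pentagon equation. By [O] and [W, Theorem 1.1], $\dim(\mathfrak{grt}_1)_w\le d_w$.

### 2.3. Detailed statement

Let $\mathfrak i$ be the ideal of $\mathfrak{dmr}_0$ generated by the $\sigma_k$.

**Theorem 2.** *For every $N$, the image $R_N\,\mathfrak{dmrd}_0(\mu_N)$ contains $\mathfrak i$.*

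**Theorem 3.** *Let $\psi$ be a homogeneous special Lie polynomial.*

1. *If $\langle\sigma_3,\psi\rangle$ and $\langle\sigma_5,\psi\rangle$ belong to $\mathfrak{grt}_1$, then so does $\psi$.*
2. *If both brackets vanish, then $\psi=0$.*

## 3. Change of level

### 3.1. Inverse images

The compatibility of $f^*$ with $\Delta_*$ is observed in [R]. We need to know when it also preserves the correction term.

**Lemma 3.1.** *Let $\psi\in\mathfrak{dmr}_0(\Gamma')$ have weight $n\ge3$, and let $f:\Gamma\to\Gamma'$ be a homomorphism. If $f$ is injective, or if $(\psi|y_{n,1})=0$, then $f^*\psi\in\mathfrak{dmr}_0(\Gamma)$.*

*Proof.* The substitution $f^*$ preserves Lie polynomials and commutes with $\pi_Y$.

It commutes with $q$. Indeed, the bijection $(\tau_i)\mapsto(\tau_1,\tau_2\tau_1^{-1},\dots)$ takes the lifts of $(\sigma_i)$ to the lifts of $(\sigma_1,\sigma_2\sigma_1^{-1},\dots)$.

It commutes with $\Delta_*$, as one checks on $y_{s,\sigma}$ using $f(\kappa\lambda)=f(\kappa)f(\lambda)$.

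Finally $(f^*\psi|y_{n,1})=(\psi|y_{n,1})$. Either this coefficient is zero, or $f$ is injective and $f^*y_{1,1}=y_{1,1}$. In both cases $(f^*\psi)_*=f^*(\psi_*)$, which is primitive. ∎

**3.1.1. Commutation rules.** Each of $P$, $R$, $I$ is multiplicative in its index. Moreover
$$P_dR_e=R_eP_d\qquad(de\mid M).\tag{3.1}$$
Both sides send $x_0$ to $dx_0$, send $x_\tau$ to $x_{\tau^d}$ if $\tau^{M/e}=1$, and kill $x_\tau$ otherwise.

Let $\ell$ be a prime dividing $N$, and let $a\mid N$. On elements of weight $n$ and level $a$, we have
$$
\begin{aligned}
P_\ell I_{N/a}&=\ell^n\,I_{N/a\ell} &&\text{if }\ell\mid N/a,\\
P_\ell I_{N/a}&=I_{N/a}P_\ell &&\text{if }\ell\nmid N/a,\\
R_\ell I_{N/a}&=I_{N/a}R_\ell &&\text{if }\ell\mid a,\\
R_\ell I_{N/a}&=I_{N/a\ell}\,\alpha^* &&\text{if }\ell\nmid a,
\end{aligned}\tag{3.2}
$$
where $\alpha$ is the automorphism $\sigma\mapsto\sigma^\ell$ of $\mu_a$.

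The first line holds because $P_\ell I_\ell$ multiplies every letter by $\ell$. For the second, $\tau\mapsto\tau^\ell$ maps the $(N/a)$-th roots of $\sigma$ bijectively onto those of $\sigma^\ell$. The last two lines come from factoring $p_{N/a}\,i_\ell$ as $i_\ell\,p_{N/a}$, respectively $\alpha\,p_{N/a\ell}$.

### 3.2. Families

Fix $N$.

**Definition.** A *family of weight $n$ and exponent $m$* is a collection of elements $\xi_M\in\mathfrak{dmr}_0(\mu_M)$ of weight $n$, indexed by $M\mid N$, each invariant under $\operatorname{Aut}(\mu_M)$, such that
$$R_d\xi_M=\xi_{M/d},\qquad P_d\xi_M=d^m\xi_{M/d}\qquad(d\mid M).$$

By (A), the bracket of two families is a family. Weights and exponents add. There are two basic examples.

**3.2.1. Motivic elements.** Take a lift of $\sigma_k$ to $\mathfrak{dmrd}_0(\mu_N)$, given by (B), and average it over $\operatorname{Aut}(\mu_N)$. The result $\xi_N$ is again such a lift. Put $\xi_M=R_{N/M}\xi_N$.

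Lemma 3.1, formula (3.1) and the surjectivity of $\operatorname{Aut}(\mu_N)\to\operatorname{Aut}(\mu_M)$ show that this is a family. Its exponent is $0$, and $\xi_1=\sigma_k$.

**3.2.2. Constant lifts.** Let $\varphi\in\mathfrak{dmr}_0$ have weight $n$ and no term of depth one. Put
$$\xi_M=I_M\varphi=\varphi\Big(x_0,\sum_{\sigma\in\mu_M}x_\sigma\Big),$$
where $\varphi$ is written in the letters $x_0,x_1$. By Lemma 3.1 this belongs to $\mathfrak{dmr}_0(\mu_M)$. The map $P_d$ multiplies both arguments by $d$, so we get a family of exponent $n$, with $\xi_1=\varphi$.

### 3.3. Restoring distribution

**Proposition 3.2.** *Let $(\xi_M)$ be a family of weight $n$ and exponent $m\ne n$, without terms of depth one. Then $\xi_1\in R_N\,\mathfrak{dmrd}_0(\mu_N)$.*

*Proof.* For $a\mid N$, put $e_a=I_{N/a}\xi_a$. It belongs to $\mathfrak{dmr}_0(\mu_N)$ by Lemma 3.1, and $R_Ne_a=\xi_1$.

Let $\ell$ be a prime with $v=v_\ell(N)\ge1$. For $a\mid N/\ell$, put $e'_a=I_{N/a\ell}\xi_a$. With $j=v_\ell(a)$, the rules (3.2) give
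$$P_\ell e_a=\begin{cases}\ell^n e'_a& j<v,\\ \ell^m e'_{a/\ell}& j=v,\end{cases}\qquad\quad R_\ell e_a=\begin{cases}e'_a& j=0,\\ e'_{a/\ell}& j>0.\end{cases}\tag{3.3}$$
The case $j=0$ uses the invariance under automorphisms.

Define numbers $c_j=c_{\ell,j}$, for $0\le j\le v$, by
$$c_0=1-\ell^m,\qquad c_j=(1-\ell^m)(\ell^n-1)\ell^{n(j-1)}\quad(0<j<v),\qquad c_v=(\ell^n-1)\ell^{n(v-1)}.$$
Direct substitution gives
$$\ell^nc_j+\delta_{j,v-1}\,\ell^mc_v=c_{j+1}+\delta_{j,0}\,c_0\qquad(0\le j<v),\tag{3.4}$$
$$c_0+\dots+c_v=\ell^{n(v-1)}(\ell^n-\ell^m).\tag{3.5}$$

Now set
$$\psi=\sum_{a\mid N}\Big(\prod_{\ell\mid N}c_{\ell,v_\ell(a)}\Big)e_a .$$
By (3.3) and (3.4), $P_\ell\psi=R_\ell\psi$ for each prime $\ell\mid N$. By (3.1) and induction on the number of prime factors, $P_d\psi=R_d\psi$ for every $d\mid N$. Hence $\psi\in\mathfrak{dmrd}_0(\mu_N)$.

Finally, (3.5) gives
$$R_N\psi=\prod_{\ell\mid N}\ell^{\,n(v_\ell(N)-1)}(\ell^n-\ell^m)\cdot\xi_1,$$
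and the scalar is not zero. ∎

### 3.4. Proof of Theorem 2

In even weight, elements of $\mathfrak{dmr}_0$ have no term of depth one [R, §3]. In odd weight $k$, that term can be removed by subtracting a multiple of $\sigma_k$. So $\mathfrak i$ is spanned by the $\sigma_k$ and by iterated brackets whose entries are of the types 3.2.1 and 3.2.2, with at least one entry of the first type.

The $\sigma_k$ are covered by (B). For an iterated bracket, form the same bracket of families. Its exponent is the total weight of the entries of the second type, which is strictly less than its weight. Each entry has depth at least one, so the bracket has no term of depth one at any level. Proposition 3.2 applies. ∎

## 4. The pentagon defect

### 4.1. Special derivations and cyclic words

We recall the Hamiltonian description of special derivations, due to Drinfeld [Dr, §6]; see also [AT, AKKN].

Let $a_i$ be Lie polynomials of weight $n$ in letters $z_i$, with $\sum[z_i,a_i]=0$. The tuple $(a_i)$ is recovered as the tuple of cyclic derivatives of
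$$H=\frac1{n+1}\sum_i|z_ia_i|.$$
We call such an $H$ a *Hamiltonian*. It acts on cyclic polynomials through the derivation $\theta_H:z_i\mapsto[z_i,a_i]$, and we write $H\cdot h$ for this action. Hamiltonians form a Lie algebra under $\{H,G\}=H\cdot G$, and $H\mapsto\theta_H$ is a representation.

A special $\psi=b-a$ has a Hamiltonian $H_\psi(x,y)$, with derivation
$$\theta_\psi=d_\psi+[\,\cdot\,,a].\tag{4.1}$$
One has $H_{\langle\psi,\varphi\rangle}=\{H_\psi,H_\varphi\}$. Since $a$ and $b$ are Lie polynomials of weight at least 3,
$$a(x,0)=a(0,y)=b(x,0)=b(0,y)=0,\qquad H_\psi(x,0)=H_\psi(0,y)=0.\tag{4.2}$$

**4.1.1. Three letters.** Take letters $x,y_1,y_2$. Let $\mathfrak t$ be the Lie algebra generated by the Hamiltonians
$$t_{01}=|xy_1|,\qquad t_{12}=|y_1y_2|.$$
Let $F^2$ be the span of the cyclic words of degree at least 2 in $y_1$. No Hamiltonian lowers the degree in $y_1$, so $F^2$ is stable under their action.

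For a Lie polynomial $\varphi$, we have
$$\varphi(t_{01},t_{12})\equiv|y_1\,\varphi(x,y_2)|\pmod{F^2}.\tag{4.3}$$
This follows by induction on brackets, because the derivations attached to $\mathfrak t$ vanish on $x$ and $y_2$ modulo $y_1$. In particular $\mathfrak t\cap F^2=0$.

For a Hamiltonian $H$ in two letters, put
$$H'=H(x,y_1+y_2)+H(y_1,y_2),\qquad H''=H(x+y_1,y_2)+H(x,y_1),\qquad \delta H=H'-H''.$$
Both $H\mapsto H'$ and $H\mapsto H''$ are Lie algebra morphisms. Indeed each summand is one, and the second summand acts trivially on the arguments of the first. Moreover
$$t_{12}\cdot H'=0,\qquad t_{01}\cdot H''=0.\tag{4.4}$$
For the first equality, note that $H'$ sends each of $y_1$, $y_2$, $y_1+y_2$ to a commutator with itself. It therefore kills $2t_{12}=|(y_1+y_2)^2-y_1^2-y_2^2|$, and the bracket is antisymmetric. The second equality is proved in the same way.

**4.1.2. The defect.** For special $\psi$, set
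$$D(\psi)=\delta H_\psi-\psi(t_{01},t_{12}).$$

**Lemma 4.1.** *The cyclic polynomial $D(\psi)$ lies in $F^2$, and each of its words contains both $x$ and $y_2$. It vanishes if and only if $\psi\in\mathfrak{grt}_1$.*

*Proof.* By (4.2), $\delta H_\psi$ has no term free of $y_1$, and its part linear in $y_1$ is $|y_1(b-a)(x,y_2)|$. Together with (4.3), this gives $D(\psi)\in F^2$.

Setting $x=0$ or $y_2=0$ kills $\delta H_\psi$, by (4.2). Each of these substitutions is also a morphism of Lie algebras of Hamiltonians which kills one of $t_{01},t_{12}$. So it kills $\psi(t_{01},t_{12})$ as well.

The last assertion is due to Alekseev and Torossian [AT, §§3–4], whose simplicial differential is our $\delta$. They prove that $\delta H_\psi\in\mathfrak t$ for $\psi\in\mathfrak{grt}_1$. Then $D(\psi)\in\mathfrak t\cap F^2=0$.

Conversely, if $D(\psi)=0$, then $\delta^2=0$ gives the linearized pentagon equation for $\psi$ among special derivations in four letters. The infinitesimal braid Lie algebra embeds into these [AT, §3]. So $\psi\in\mathfrak{grt}_1$ by (D). ∎

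### 4.2. Effect of a bracket

Let $\tau\in\mathfrak{grt}_1$ and $T=H_\tau$. Write $\tau=\tau_0x+\tau_1y$ in the free associative algebra, and consider the operator
$$\mathcal O_\tau=T'-\tau_1(t_{01},t_{12})\,t_{12}$$
on cyclic polynomials. Products here are compositions of operators.

**Proposition 4.2.** *For every special $\psi$,*
$$D(\langle\tau,\psi\rangle)=\mathcal O_\tau D(\psi).$$

*Proof.* Put $H=H_\psi$. By Lemma 4.1, the element $B=T'-T''$ equals $\tau(t_{01},t_{12})$. Then
$$\delta\{T,H\}=T'\cdot H'-T''\cdot H''=T'\cdot\delta H+B\cdot H''.$$
By (4.4),
$$B\cdot H''=\tau_1(t_{01},t_{12})\,t_{12}\cdot H''=-\tau_1(t_{01},t_{12})\,t_{12}\cdot\delta H .$$
Hence $\delta\{T,H\}=\mathcal O_\tau\,\delta H$.

The operator $\mathcal O_\tau$ preserves $F^2$. It also preserves $\mathfrak t$, because $\{T',t_{12}\}=0$ and $\{T',t_{01}\}=\{B,t_{01}\}$. It remains to take components in the direct sum $\mathfrak t\oplus F^2$. ∎

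**4.2.1. Leading part.** Introduce three derivations, each vanishing on the letters not mentioned:
$$\partial_k:\ x\mapsto\operatorname{ad}_x^{k}y_2,\qquad \kappa:\ y_1\mapsto[y_1,x],\qquad \rho:\ y_1\mapsto[y_1,y_2].$$
Put
$$\Lambda_k=\partial_k+\kappa^{k-1}\rho .$$

**Lemma 4.3.** *The part of $\mathcal O_{\sigma_k}$ that preserves the degree in $y_1$ equals $-\Lambda_k$, up to terms raising the degree in $y_2$ by at least 2. The operator $\Lambda_k$ raises that degree by 1.*

*Proof.* The part in question is obtained by setting $y_1=0$ in the tuples of cyclic derivatives.

Write $\sigma_k=b-a$. By (4.2), $T'$ then acts by
$$x\mapsto[x,a(x,y_2)],\qquad y_i\mapsto[y_i,b(x,y_2)].$$
Inner derivations act trivially on cyclic words. So we may replace this by the derivation $x\mapsto-[x,\sigma_k(x,y_2)]$, $y_i\mapsto0$, whose leading part is $-\partial_k$.

Similarly, $t_{01}$ acts by $\kappa$ and $t_{12}$ by $\rho$. For $\tau=\sigma_k$, the polynomial $\tau_1$ is $x^{k-1}$ plus words containing $y$. ∎

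### 4.3. A degree count

**Proposition 4.4.** *Let $h\neq0$ be a multihomogeneous cyclic polynomial in $x,y_1,y_2$. Assume that it has positive degree in $x$ and in $y_2$, and total degree $s\ge2$ in $y_1,y_2$. Then $\Lambda_3h$ and $\Lambda_5h$ are not both zero.*

**4.3.1. Commutative variables.** We encode powers of $x$ by commuting variables, as in Écalle's moulds.

Replace each cyclic word of $h$ by the sum of the $s$ words obtained by cutting it just after a letter $y_1$ or $y_2$. For $w\in\{1,2\}^s$, define the polynomial $h_w(v_1,\dots,v_s)$ as follows: its coefficient of $v_1^{a_1}\cdots v_s^{a_s}$ is the coefficient of $x^{a_1}y_{w_1}\cdots x^{a_s}y_{w_s}$ in that sum.

These polynomials determine $h$. They are invariant under simultaneous rotation of $w$ and of the variables. We therefore picture the letters on a circle, with one variable in each gap.

Now let $w\in\{1,2\}^{s+1}$, with indices taken modulo $s+1$. The $i$-th letter lies between the gaps $v_i$ and $v_{i+1}$. Put
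$$\lambda_i=v_i-v_{i+1},\qquad K=\sum_{w_i=2}\lambda_i=-\sum_{w_i=1}\lambda_i .$$
The derivation $\kappa$ acts on the component $w$ as multiplication by $K$.

If $w_i=2$, deleting the $i$-th letter merges two gaps. Let $h_{w\setminus i}[u]$ denote the corresponding component of $h$, with the merged gap given the value $u$ and the other variables unchanged. Set
$$f_i=h_{w\setminus i}[v_i]-h_{w\setminus i}[v_{i+1}].$$

The element $\partial_k(x^a)$ is encoded by $(v^a-v'^a)(v-v')^{k-1}$, where $v$ and $v'$ are the gaps before and after the new letter. Hence
$$(\Lambda_kh)_w=\sum_{w_i=2}\lambda_i^{k-1}f_i+K^{k-1}g,\qquad g=(\rho h)_w.\tag{4.5}$$
The polynomials $f_i$ and $g$ do not depend on $k$.

**4.3.2. Proof of Proposition 4.4.** Let $e\ge1$ be the largest degree of a component of $h$ in a single variable. All the $f_i$ have degree at most $e$ in each variable. So does $g$, since $\rho$ lengthens no power of $x$.

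Choose a component and a gap where $e$ is attained, and insert a letter $y_2$ in that gap. This gives $w\in\{1,2\}^{s+1}$ and an index $i$ with $w_i=2$. Put $z=v_i$ and $z'=v_{i+1}$. Then $f_i$ has degree exactly $e$ in $z$.

Exactly two of the linear forms raised to the power $k-1$ in (4.5) involve $z$. One is $\lambda_i=z-z'$. The other is $\pm(z-z'')$, where $z''$ is a linear form free of $z$ and different from $z'$. To see this, distinguish two cases.

- If $w_{i-1}=2$, then $K$ is free of $z$ and the other form is $\lambda_{i-1}$. Thus $z''=v_{i-1}$, which differs from $z'$ because $s+1\ge3$.
- If $w_{i-1}=1$, the other form is $K$, and $z'-z''$ is the sum of the $\lambda_j$ with $j\ne i$ and $w_j=2$. These indices form a non-empty set because $h$ involves $y_2$. The set is proper, so the sum is not zero.

Consider
$$(\Lambda_5h)_w-(z-z'')^2(\Lambda_3h)_w .$$
The term belonging to the form $\pm(z-z'')$ cancels. The terms belonging to forms free of $z$ have degree at most $e+2$ in $z$. The remaining term is
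$$(z-z')^2\big((z-z')^2-(z-z'')^2\big)f_i=(z-z')^2\,(z''-z')\,(2z-z'-z'')\,f_i,$$
which has degree exactly $e+3$ in $z$. So the combination is not zero. ∎

### 4.4. Proof of Theorem 3

For the first assertion, suppose $\psi\notin\mathfrak{grt}_1$, so that $D(\psi)\neq0$. Among its multihomogeneous components, take those of least degree in $y_1$. Let $h$ be the one of least degree in $y_2$ among these.

By Lemma 4.1, $h$ satisfies the hypotheses of Proposition 4.4. By Proposition 4.2 and Lemma 4.3, $-\Lambda_kh$ is a component of $D(\langle\sigma_k,\psi\rangle)$. It is non-zero for $k=3$ or $k=5$. The corresponding bracket is therefore not in $\mathfrak{grt}_1$.

For the second assertion, suppose $\psi\ne0$. Let $h$ be the component of $H_\psi(x,y_2)$ of least degree in $y_2$. It involves $x$, by (4.2). Its degree in $y_2$ is at least 2, since $b(x,0)=0$.

As in Lemma 4.3, $H_{\sigma_k}$ acts on cyclic words by $x\mapsto-[x,\sigma_k(x,y_2)]$. So $-\partial_kh=-\Lambda_kh$ is a component of $H_{\langle\sigma_k,\psi\rangle}(x,y_2)$. Proposition 4.4 applies again. ∎

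## 5. Transfer to level one

### 5.1. Proof of Theorem 1

By (∗) and Theorem 2, *the linear part of every cyclotomic relation vanishes on $\mathfrak i$.*

**5.1.1. Motivic relations.** The coefficients of the pentagon equation are motivic relations. Suppose that those of weight at most $n+5$ are cyclotomic. Then $\mathfrak i\subset\mathfrak{grt}_1$ in these weights, by (D).

Let $\psi\in\mathfrak{dmr}_0$ have weight at most $n$. It is special by (C), and its brackets with $\sigma_3$ and $\sigma_5$ belong to $\mathfrak i$. Theorem 3 gives $\psi\in\mathfrak{grt}_1$. Hence
$$\dim(\mathfrak{dmr}_0)_w\le d_w\qquad(w\le n).$$

By (A) and (E), in each weight at most $n$ the algebra defined by DMR has dimension at most that of the algebra of motivic multiple zeta values. It surjects onto the latter, so the two are isomorphic in these weights.

This proves the first assertion. Conversely, (DS) plainly makes all motivic relations cyclotomic.

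**5.1.2. Duality.** Let $v\mapsto v^*$ be the anti-automorphism with $x^*=-y$ and $y^*=-x$. For a group-like series $\Phi$, the duality relation $\Phi(x,y)\Phi(y,x)=1$ reads $\Phi^*=\Phi$.

For a Lie polynomial, $\psi^*=-\psi(y,x)$. If $\psi$ is special, then so is $\psi^*$, and $H_{\psi^*}(x,y)=H_\psi(y,x)$. Thus $*$ is an automorphism of the Lie algebra of special polynomials. It fixes the $\sigma_k$, by (D).

Suppose that duality is cyclotomic. Then $*$ fixes $\mathfrak i$ pointwise. For homogeneous $\psi\in\mathfrak{dmr}_0$ and $k=3,5$, we get
$$\langle\sigma_k,\psi-\psi^*\rangle=\langle\sigma_k,\psi\rangle-\langle\sigma_k,\psi\rangle^*=0 .$$
By Theorem 3, $\psi=\psi^*$.

It follows that the pair attached to $\psi$ satisfies $a^*=-b$, and that $\theta_\psi$ commutes with $*$. By (4.1),
$$s_\psi(\Phi)=b\,\Phi+\theta_\psi(\Phi)-\Phi\,a,$$
so $s_\psi$ commutes with $*$ as well.

The rescalings of $\Phi_{\rm KZ}$ satisfy duality, and their coefficients of $x_0x_1$ take every non-zero complex value. By the transitivity in (A), duality holds for every complex solution of DMR whose coefficient of $x_0x_1$ is non-zero. Since DMR defines a polynomial algebra, these solutions are Zariski dense. So duality holds identically. The converse is clear. ∎

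### 5.2. Consequences

**5.2.1. Dimension bounds.** Let
$$\mathfrak s=\bigcap_NR_N\,\mathfrak{dmrd}_0(\mu_N)$$
be the space of level one solutions that lift to every level.

**Corollary 5.1.** *Unconditionally, for every $n$,*
$$\dim(\mathfrak{dmr}_0)_n\le\dim\mathfrak s_{n+3}+\dim\mathfrak s_{n+5},$$
$$\dim(\mathfrak{dmr}_0/\mathfrak{grt}_1)_n\le\dim(\mathfrak s/\mathfrak{grt}_1)_{n+3}+\dim(\mathfrak s/\mathfrak{grt}_1)_{n+5}.$$
*In particular, $\mathfrak s$ and $\mathfrak{dmr}_0$ have the same exponential growth rate.*

*Proof.* The $\sigma_k$ generate $\mathfrak{grt}_1$ [O, W], so $\mathfrak{grt}_1\subset\mathfrak i\subset\mathfrak s\subset\mathfrak{dmr}_0$. By Theorem 3, the map $\psi\mapsto(\langle\sigma_3,\psi\rangle,\langle\sigma_5,\psi\rangle)$ is injective, both on $\mathfrak{dmr}_0$ and modulo $\mathfrak{grt}_1$. ∎

**5.2.2. The normalizer.** The first part of Theorem 3 makes no reference to double shuffle. It shows that $\mathfrak{grt}_1$ is its own normalizer in the Lie algebra of special polynomials of weight at least 3.

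In particular, $\mathfrak{grt}_1$ cannot be a proper ideal of $\mathfrak{dmr}_0$. Nor can it be a proper ideal of the part of weight at least 3 of the Kashiwara–Vergne Lie algebra.

**5.2.3. Arguments other than roots of unity.** Let $\Gamma\subset\mathbb C^*$ be finitely generated, with torsion subgroup $\mu_N$. The double shuffle and regularization equations make sense coefficient by coefficient for series in $x_0$ and the $x_\sigma$, $\sigma\in\Gamma$. So do the distribution equations for $d\mid N$.

Choose a retraction $\pi:\Gamma\to\mu_N$, and let $\psi$ be an element constructed in Proposition 3.2. It has no term of depth one, so the proof of Lemma 3.1 shows that $\pi^*\psi$ solves the linearized double shuffle and regularization equations for $\Gamma$.

It also satisfies distribution. Indeed, for $d\mid N$ and $\sigma\in\Gamma^d$, the map $\pi$ sends the $d$-th roots of $\sigma$ bijectively onto those of $\pi(\sigma)$.

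Thus all the brackets $\langle\sigma_k,\varphi\rangle$, $\varphi\in\mathfrak{dmr}_0$, lift to $\Gamma$. Only these were used in 5.1. Theorem 1 therefore remains true if these three families of equations are allowed at any finite set of non-zero complex arguments.

**5.2.4.** Proposition 3.2 requires $m\ne n$. It says nothing about a hypothetical generator of $\mathfrak{dmr}_0$ outside $\mathfrak i$, whose constant lift has $m=n$.

**Problem.** Is $R_N:\mathfrak{dmrd}_0(\mu_N)\to\mathfrak{dmr}_0$ surjective for every $N$?

A positive answer would follow from (DS). Theorem 2 shows that the cokernel is a quotient of $\mathfrak{dmr}_0/\mathfrak i$.
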